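\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LA}{\mathcal A}
\newcommand{\LF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\title{Level lines of the Gaussian free field\\ with arbitrary distributional boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct level lines of a planar Gaussian free field whose boundary data is an arbitrary distribution $F$, subject to no regularity assumption and no inequality. They are continuous curves between two prescribed boundary points, and they remain continuous at and beyond continuation thresholds. Uniqueness can fail, but there is always a leftmost and a rightmost level line. These are determined by the field, monotone in $F$, exchanged by time reversal, and equal for generic endpoints. For $F\in L^1$ we obtain level lines in the sense of Powell and Wu, which proves their continuity conjecture. We also show that level lines need not exist when the mean of the field is a harmonic function of unrestricted growth.
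\end{abstract}

\section{Introduction}

Let $h$ be a zero boundary Gaussian free field (GFF) in the unit disc $\D$, with covariance $G_\D(z,w)\sim-\log|z-w|$, and let $\lambda=\pi/2$. Fix distinct $a,b\in\partial\D$. Write $\partial_R$ for the open counterclockwise arc from $a$ to $b$, and $\partial_L$ for the other open arc. With boundary data $-\lambda$ on $\partial_L$ and $\lambda$ on $\partial_R$, the field has a level line from $a$ to $b$, which is an SLE$_4$ \cite{Dub,SS}. For piecewise constant data the level line is continuous up to and including a continuation threshold \cite{MS,WW,ALS1}.

Powell and Wu \cite{PW} constructed level lines for regulated functions $F$ such that
\begin{equation}\label{eq:PW}
F\le\lambda-c\ \text{ on }\partial_L,\qquad F\ge-\lambda+c\ \text{ on }\partial_R
\end{equation}
for some $c>0$. They asked for the most general data admitting a coupling, mentioning $L^1$ functions and Neumann boundary conditions. They also conjectured that without \eqref{eq:PW} the level line exists as a continuous curve until it reaches a point where \eqref{eq:PW} fails, and they left open its continuity at that point.

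The strongest later result that we know of is due to Lupu and Wu \cite{LW}, who build on \cite{ALS2}. They allow $F+\lambda$ to be a non-negative measure of full support on one arc, under a condition ensuring that the curve hits no atom, but require $F=-\lambda$ on the other arc. Level lines of the Neumann GFF were studied by Qian and Werner \cite{QW}.

We remove all assumptions on $F$. It may be any real distribution on $\partial\D$: for instance an $L^1$ function, a signed measure, or a sample of the boundary values of a Neumann GFF. We use only that its Poisson integral $u$ satisfies
\begin{equation}\label{eq:growth}
\|u\|_k:=\sup_{z\in\D}(1-|z|)^k|u(z)|<\infty\quad\text{for some }k\ge2.
\end{equation}

In this generality a level line may follow the boundary, and may visit a boundary point twice (Remark \ref{rem:examples}). We call a curve $\gamma:[0,1]\to\ov\D$ from $a$ to $b$ \emph{admissible} if it visits no point of $\D$ twice and is a uniform limit of simple curves $\gamma_n$ in $\ov\D$, with endpoints on $\partial\D$, such that
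\begin{equation}\label{eq:touch}
\text{every $t$ with $\gamma(t)\in\partial\D$ is a limit of times $t_n$ with $\gamma_n(t_n)\in\partial\D$.}
\end{equation}
Pauses on $\partial\D$ are allowed. The components of $\gamma\cap\D$ are the \emph{arcs} of $\gamma$. Its \emph{right side} $R=R(\gamma)$ is the set of points of $\D\setminus\gamma$ around which $\gamma$, closed up along $\partial_R$, has non-zero winding number. The rest of $\D\setminus\gamma$ is its \emph{left side} $L$. The two sides determine the trace, and we regard two curves as equal when they have the same sides. We say that $\gamma$ lies to the left of $\gamma'$ if $R(\gamma')\subset R(\gamma)$.

\begin{definition}\label{def:ll}
Let $u$ be harmonic in $\D$. A random admissible curve $\gamma$, coupled with $h$, is a level line of $h+u$ from $a$ to $b$ if it is adapted to a right-continuous filtration $(\LF_t)$ with the following properties.
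\begin{enumerate}
\item[(1)] For every stopping time $\tau$, the distribution $h_\tau=\E[h\mid\LF_\tau]$ is harmonic off $\gamma[0,\tau]$. Given $\LF_\tau$, the field $h-h_\tau$ is a zero boundary GFF in $\D\setminus\gamma[0,\tau]$. We put $\eta_t=u+h_t$ and $\eta=\eta_1$.
\item[(2)] For all $t$, $\limsup|\eta_t|\le\lambda$ at each point of $\gamma[0,t]\cap\D$. At each point of $\gamma[0,t)\cap\D$, the function $\eta_t$ tends to $-\lambda$ from $L$ and to $\lambda$ from $R$.
\item[(3)] We have $\limsup\eta\le-\lambda$ at each point of $\partial_R$ approached from $L$, and $\liminf\eta\ge\lambda$ at each point of $\partial_L$ approached from $R$.
\end{enumerate}
\end{definition}

Conditions (1) and (2) follow the local set description of level lines in \cite{SS,ASW,ALS1}. Condition (3) allows the curve to follow $\partial_R$ only where $F\le-\lambda$, and $\partial_L$ only where $F\ge\lambda$.

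\begin{theorem}[Coupling]\label{thm:exist}
For every distribution $F$ on $\partial\D$ and all $a\ne b$, the field $h+u$ has a level line from $a$ to $b$.
\end{theorem}

\begin{theorem}[Determination]\label{thm:det}
Among these level lines there are two, the leftmost $\gamma^+$ and the rightmost $\gamma^-$, such that every level line $\gamma$ satisfies $R(\gamma^-)\subset R(\gamma)\subset R(\gamma^+)$ almost surely. Both are almost surely determined by $h$. If the endpoints are moved to $ae^{-is}$ and $be^{is}$, then for all but countably many $s$ the two coincide almost surely, so that the level line is unique.
\end{theorem}

\begin{theorem}[Monotonicity]\label{thm:mono}
If $F\ge G$ as distributions, then almost surely $\gamma_F^+$ lies to the left of $\gamma_G^+$, and $\gamma_F^-$ lies to the left of $\gamma_G^-$.
\end{theorem}

\begin{theorem}[Reversibility]\label{thm:rev}
The time reversal of the leftmost level line of $h+u$ from $a$ to $b$ is almost surely the rightmost level line of $-h-u$ from $b$ to $a$.
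\end{theorem}

Uniqueness cannot hold for all endpoints: if $F=\lambda$ on $\partial_L$ and $F=-\lambda$ on $\partial_R$, then both boundary arcs are level lines. The next theorem relates Definition \ref{def:ll} to the definitions in \cite{LW} and \cite{PW}. Throughout, $\beta$ is an independent Brownian motion, $\mathbf E_z$ is its expectation when started at $z$, and $\zeta$ is its exit time from $\D$.

\begin{theorem}\label{thm:measure}
Let $F$ be a finite signed measure and $\gamma$ a level line of $h+u$.
\begin{enumerate}
\item[(1)] Let $\tau$ be a stopping time and $T$ the time at which $\beta$ hits $\gamma[0,\tau]\cap\D$. Set $\sigma=1$ or $-1$ according as it hits the right or the left side. With $P$ the Poisson kernel of $\D$,
\[
\eta_\tau(z)=\lambda\,\mathbf E_z[\sigma;T<\zeta]+\int_{\partial\D}\big(P(z,x)-\mathbf E_z[P(\beta_T,x);T<\zeta]\big)F(dx).
\]
\item[(2)] Suppose that $F\in L^1$. Let $\Sigma\subset\partial\D$ be a closed set containing $b$, such that $F<\lambda$ a.e.\ on $\partial_L\setminus\Sigma$ and $F>-\lambda$ a.e.\ on $\partial_R\setminus\Sigma$. Map $(\D,a,b)$ to $(\mathbb H,0,\infty)$. Until it hits $\Sigma$, the curve generates a Loewner chain with continuous driving function and is a level line in the sense of \cite[Definition 1.1]{PW}. That is, $\eta_\tau$ has boundary values $-\lambda$ and $\lambda$ on the two sides of the hull, and $F$ elsewhere.
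\end{enumerate}
\end{theorem}

Item (1) includes curves that hit atoms, a case left open in \cite{LW}. Item (2) with $\Sigma=\{b\}$ extends the coupling theorem of \cite{PW} to $L^1$ data, with no constant $c$. Since $\gamma$ is continuous on all of $[0,1]$, taking for $\Sigma$ the point $b$ together with the points near which \eqref{eq:PW} fails proves the conjecture above, including continuity at the threshold. Finally, some restriction on the growth of $u$ is needed.

\begin{proposition}\label{prop:counter}
There is a harmonic function $u$ in $\D$ such that $h+u$ has no level line, for any $a\neq b$.
\end{proposition}

\noindent\textbf{Outline.} Section \ref{sec:pre} collects preliminaries. Section \ref{sec:cap} proves the main estimate, a bound on the capacity of a level line near boundary values of a definite sign. Section \ref{sec:mono} deduces a comparison principle. As in \cite{PW}, we then approximate $F$ by piecewise constant functions. The crossing condition of \cite{KS} is no longer available, so Section \ref{sec:cross} proves tightness directly, keeping from \cite{KS} the distinction between forced and unforced crossings. Section \ref{sec:exist} identifies the limit. Sections \ref{sec:proofs} and \ref{sec:last} complete the proofs.

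\section{Preliminaries}\label{sec:pre}

We write $|V|$ for the area of $V$, and $cB$ for the ball $B$ dilated by $c$ about its centre. A non-negative subharmonic function is tacitly extended by zero across any part of the boundary where it tends to zero.

\subsection{Subharmonic functions and capacity}

The first lemma is an elementary relative of the theorems of Levinson and Domar \cite{Dom}.

\begin{lemma}\label{lem:PL}
Let $E\subset\C$ be closed, connected and unbounded, and let $d=\dist(\cdot,E)$. Suppose that $v\ge0$ is continuous and subharmonic in $B(x,r)$, vanishes on $E$, and satisfies $v\le Kd^{-k}$. Then $v\le C_kKr^{-k}\min(1,\sqrt{d/r})$ in $B(x,r/2)$.
\end{lemma}

\begin{proof}
Put $\rho(z)=3r/4-|z-x|$ and $S=\sup_{\rho>0}\rho^kv<\infty$. If $d(z)\ge\eps\rho(z)$, then $\rho(z)^kv(z)\le K\eps^{-k}$. Otherwise Beurling's estimate in $B(z,\rho(z)/2)$ gives $\rho(z)^kv(z)\le C\sqrt\eps\,2^kS$. For small $\eps=\eps(k)$ it follows that $S\le K\eps^{-k}$. This bounds $v$ in $B(x,5r/8)$. Beurling's estimate in $B(z,r/8)$ gives the remaining factor.
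\end{proof}

For a compact subset $E$ of an open set $D$, let $\capa_D(E)$ be the infimum of $\frac1{2\pi}\int|\nabla f|^2$ over $f\in C_c^\infty(D)$ with $f\ge1$ on $E$. For other sets, take the supremum over compact subsets. Suppose that $E$ and $\C\setminus D$ both meet every circle about some point with radius in $(\eps,r)$. Integrating over these circles gives
\begin{equation}\label{eq:log}
\capa_D(E)\ge c\log(r/\eps).
\end{equation}

\subsection{Local sets}\label{sub:local}

A \emph{local set} is a random closed set $A\subset\ov\D$ together with a $\sigma$-algebra $\LA$ for which it is measurable, such that $h_A=\E[h\mid\LA]$ is harmonic off $A$ and, given $\LA$, the field $h-h_A$ is a zero boundary GFF in $\D\setminus A$. For all our local sets, $A\cup\partial\D$ is a connected finite union of curves. The components of $\D\setminus A$ are therefore simply connected, with locally connected boundaries.

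The union of two local sets that are conditionally independent given $h$ is local for the joint $\sigma$-algebra \cite[Lemma 3.10]{SS}. Let $\gamma$ be a level line and $A$ a local set conditionally independent of it. Put
\[
A_t=A\cup\gamma[0,t],\qquad \hat\eta_t=u+h_{A_t},\qquad G_t=G_{\D\setminus A_t}.
\]
Until $z$ is hit, $\hat\eta_t(z)$ is a continuous local martingale, whose bracket is the decrease of the log conformal radius at $z$ \cite[Proposition 6.5]{MS}. Computing conditional second moments of $h$ gives $\langle\hat\eta(z),\hat\eta(w)\rangle_t=(G_0-G_t)(z,w)$. By the mean value property,
\begin{equation}\label{eq:K}
|h_{A_t}|\le C_0\|h_{A_t}\|_{H^{-1}}\,d^{-2},\qquad |\hat\eta_t|+\lambda\le K_t\,d^{-k},
\end{equation}
where $d=\dist(\cdot,A_t\cup\partial\D)$ and $K_t=\lambda+\|u\|_k+C_0\|h_{A_t}\|_{H^{-1}}$. Let $K^*=\sup_tK_t$. Since $\E\|h\|_{H^{-1}}^2<\infty$, Doob's inequality gives $\E K^*\le\|u\|_k+C$, with $C$ universal.

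The next lemma says that enlarging a local set creates no singularity on the old boundary.

\begin{lemma}\label{lem:max}
Let $A\subset A'$ be local sets with $\LA\subset\LA'$. Almost surely, the following holds for every component $O$ of $\D\setminus A$ and every open $U\subset\C$. If $v\ge0$ is continuous and subharmonic in $O\cap U$, vanishes on $A'$, and satisfies $v\le|h_{A'}-h_A|$ off $A'$, then $v\to0$ at $\partial O\cap U$.
\end{lemma}

\begin{proof}
Condition on $\LA$. A conformal map from $\D$ onto $O$ extends continuously to $\ov\D$. So we may assume that $O=\D$, $h_A=0$ and $U=B(x,2r)$, with $(x,r)$ in a countable dense subset of $\partial\D\times(0,1)$, and prove convergence at $\partial\D\cap B(x,r)$.

For $w\in\D$ let $\rho=(1-|w|)/2$ and $\Xi(w)=C\rho^{-2}\|h_{A'}\|_{H^{-1}(B(w,\rho))}$. Jensen's inequality and scaling give $\sup_w\E\,\Xi(w)^2<\infty$. For a suitable $C$, the mean value property and Lemma \ref{lem:PL} give $v\le\Xi$ on $\D\cap B(x,r)$.

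Let $S$, $T$ and $\zeta_m$ be the hitting times by $\beta$ of $\partial B(x,r)$, of $A'\cap\D$ and of $\{|w|=1-1/m\}$. Put $w_m=\beta_{\zeta_m}$. Subharmonicity gives
\[
v(z)\le\mathbf E_z[\Xi(\beta_S);S<\zeta]+\mathbf E_z[X_m],\qquad X_m=\min\big(\Xi(w_m),|h_{A'}(w_m)|\big)\mathbf 1_{\zeta_m<T}.
\]
The first term is almost surely the Poisson integral of integrable data carried by $\partial B(x,r)$, so it tends to zero at $\partial\D\cap B(x,r)$. Under the joint law, $X_m$ is bounded in $L^2$. It remains to show that $X_m\to0$ in probability, for each rational $z$.

On $\{T<\zeta\}$ this is clear. On the complement, L\'evy's zero--one law gives $\mathbf P_{w_m}(T<\zeta)\to0$. By Beurling's projection theorem, the hyperbolic distance from $w_m$ to $A'$ then tends to infinity. Hence the decrease $\theta(w_m)$ of log conformal radius caused by $A'$ tends to zero. For fixed $w$, conditioning an exponential of a small circle average of $h$ on $\LA'$ gives $\E[e^{sh_{A'}(w)-s^2\theta(w)/2};w\notin A']\le1$ for all real $s$. Thus $\PP(|h_{A'}(w)|>\eps,\ \theta(w)\le\delta)\le2e^{-\eps^2/2\delta}$, and the claim follows.
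\end{proof}

\subsection{Level lines with piecewise constant boundary data}

Suppose that $F$ takes the values $M$ and $-M$, with $M\ge\lambda$, alternately on finitely many intervals. We call their endpoints \emph{marked points}. We use the following known facts.

\begin{lemma}\label{lem:strands}
There are disjoint simple crosscuts of $\D$, called strands, which pair the marked points and are determined by $h$. Each is the usual level line of $h+u$ from one end, and of $-h-u$ from the other. Suppose that strands are explored successively, from either end, in an adapted order and up to stopping times. Then the explored set $A$ is local, and $u+h_A$ is the bounded harmonic function with boundary values $F$ on $\partial\D$ and $\pm\lambda$ on the sides of the strands. Each side has the sign of the boundary intervals that it meets.
\end{lemma}

\begin{proof}
Existence, determination and continuity up to the threshold are \cite[Theorems 1.1.1--1.1.3]{WW}. A level line avoids boundary intervals where the data is at least $\lambda$ or at most $-\lambda$, and stops at a jump of the type opposite to its starting point \cite[Section 2.5]{WW}. This applies also to strands already explored. Reversibility and target independence are \cite[Theorems 1.1.6 and 1.1.7]{WW}. Unions are covered by \cite[Lemmas 3.10 and 3.11]{SS}.
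\end{proof}

Suppose also that $a$ and $b$ are marked, and that the intervals adjacent to them are positive in $\partial_R$ and negative in $\partial_L$. Consider the graph whose edges are the strands, the negative intervals of $\partial_R$ and the positive intervals of $\partial_L$. The vertices $a,b$ have degree one and all others have degree two. So the graph contains a unique simple path from $a$ to $b$, which we call an \emph{elementary level line}. It satisfies Definition \ref{def:ll}, and its reversal is an elementary level line of $-h-u$.

\begin{lemma}\label{lem:approx}
Given $a,b$ and $u$ satisfying \eqref{eq:growth}, there are boundary data of this form whose Poisson integrals $u_n$ converge to $u$ locally uniformly and satisfy $\|u_n\|_k\le\|u\|_k+1$.
\end{lemma}

\begin{proof}
Let $v_n(z)=u((1-1/n)z)$ and $M_n=n+\lambda+\sup|v_n|$. The boundary function of $v_n$ is a weak-$*$ limit of rapidly alternating functions with values $\pm M_n$ and the required signs near $a,b$. So we can arrange that $|u_n-v_n|\le1/n$ where $1-|z|\ge1/M_n$. Elsewhere $|u_n|\le M_n\le(1-|z|)^{-1}$.
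\end{proof}

\subsection{Convergence of curves}\label{sub:curves}

A sequence of random curves in $\ov\D$ is tight, for the uniform distance modulo reparameterisation, if the number of crossings of each rational horizontal or vertical strip is tight. Indeed, these numbers bound the number of pieces of diameter $\eps$ needed to cut up the curve; see \cite[Section 4]{AB}.

We use Morse's parameterisation \cite{Mor}, rescaled and followed by a pause at the endpoint so that curves are defined on $[0,1]$. The time of a point depends only on the preceding part of the curve, there are no other pauses, and convergence modulo reparameterisation implies uniform convergence.

Given countably many tight sequences of random variables, \emph{passing to a limit} means extracting a subsequence and using Skorokhod's theorem so that all of them converge almost surely. In particular, each tight real sequence in the collection becomes almost surely bounded.

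\section{Boundary values of a definite sign}\label{sec:cap}

Let $u$ satisfy \eqref{eq:growth}, let $\gamma$ and $A$ be as in Section \ref{sub:local}, and put $D=\D\setminus A$. Fix bounded open sets $U_0\Subset U\subset\C$. A component $V$ of $U\cap D$ is \emph{signed} if $\limsup\hat\eta_0\le-\lambda$ at every point of $\partial V\cap U$, or if $\liminf\hat\eta_0\ge\lambda$ at every such point. Limits are taken within $V$.

The next proposition makes quantitative the principle that level lines avoid such boundaries. Related time changes appear in \cite{ASW,ALS1}.

\begin{proposition}\label{prop:cap}
There is $C=C(k,U_0,U)$ such that, for every $\LA$-measurable signed component $V$ and all $q,K>0$,
\[
\PP\big(\capa_D(\gamma\cap V\cap U_0)>q,\ K^*\le K\mid\LA\big)\le CK|V|/\sqrt q.
\]
Moreover, a fixed point of $\D$ is almost surely not on $\gamma$.
\end{proposition}

\begin{proof}
Stop when $K_t$ first exceeds $K$. By continuity, it suffices to prove the bounds below at rational times.

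Lemma \ref{lem:max}, applied to $\gamma[0,t]\subset A_t$, shows that $\hat\eta_t-\eta_t\to0$ at $\gamma[0,t]\cap D$. Hence $\limsup|\hat\eta_t|\le\lambda$ there. By \eqref{eq:K} and Lemma \ref{lem:PL} for $(|\hat\eta_t|-\lambda)_+$, the stopped process is bounded on compact subsets of $D$. Its bracket at $z$ would become infinite if $\gamma$ hit $z$. So a fixed $z\in D$ is almost surely not hit, and $A=\emptyset$ gives the last assertion.

By symmetry, assume that $V$ has the negative sign. Choose smooth open sets with $U_0\Subset U_1\Subset U_2\Subset U$, and let $\omega_i$ be the harmonic measure of $\partial U_i$ in $V\cap U_i$. The function $(\hat\eta_0+\lambda)_+\mathbf 1_V$ is subharmonic in $U$. By Lemma \ref{lem:PL} it is at most $C_1K$ on $\ov{U_2}$, so $\hat\eta_0\le-\lambda+C_1K\omega_2$ in $V\cap U_2$. Consequently
\[
v=(\hat\eta_0-\hat\eta_t-C_1K\omega_2)_+
\]
tends to zero at $\gamma[0,t]$ and is subharmonic in $V\cap U_2$. By Lemma \ref{lem:max} it also tends to zero at $\partial V\cap U_2$. Lemma \ref{lem:PL} now bounds it by a constant times $K$ on $\ov{U_1}$. Since $\omega_2\le\omega_1$, we obtain
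\begin{equation}\label{eq:oneside}
\hat\eta_t-\hat\eta_0\ge-C_2K\omega_1\quad\text{in }(V\cap U_1)\setminus\gamma[0,t].
\end{equation}

Let $E\subset V\cap U_0$ be an $\LA$-measurable finite union of closed squares, and let $\mu$ be its equilibrium measure in $D$. Thus $e=G_D\mu$ is at most $1$, and equals $1$ on $E$. Take $\chi\in C_c^\infty(U_1)$ with $\chi\ge0$ and $\chi=1$ on $U_0$. The function $\chi^2\omega_1$, extended by zero, is smooth in $D$ and vanishes on $\partial D$. Caccioppoli's inequality gives $\int\chi^2|\nabla\omega_1|^2\le4\int_V|\nabla\chi|^2$. Therefore
\[
\int\omega_1\,d\mu=-\frac1{2\pi}\int_Ve\,\Delta(\chi^2\omega_1)\le C\int_V(1+\chi|\nabla\omega_1|)\le C|V|.
\]
By \eqref{eq:oneside}, the stopped continuous martingale $\int(\hat\eta_t-\hat\eta_0)\,d\mu$ stays above $-m$, where $m=CK|V|$.

On $\{K^*\le K\}$, its final bracket is $\iint(G_D-G_{D\setminus\gamma})\,d\mu\,d\mu$. This is the Dirichlet energy of $e-G_{D\setminus\gamma}\mu$. That function equals $1$ quasi-everywhere on $\gamma\cap E$, so the bracket is at least $\capa_D(\gamma\cap E)$. A linear Brownian motion stays above $-m$ up to time $q$ with probability at most $m/\sqrt q$. Letting $E$ increase to $V\cap U_0$ completes the proof.
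\end{proof}

Summing over components and using the bound on $\E K^*$ gives the following.

\begin{corollary}\label{cor:Y}
Let $B$ be a ball. Let $Y(A,B)$ be the supremum of $\capa_D(\gamma\cap V\cap\frac12B)$ over the signed components $V$ of $B\cap D$. For fixed $B$, these variables are almost surely finite, and tight as $u,\gamma,A$ vary with $\|u\|_k$ bounded.
\end{corollary}

\section{Monotonicity}\label{sec:mono}

Primed symbols refer to a second curve $\gamma'$, from $a'$ to $b'$.

\begin{proposition}\label{prop:compare}
Let $u\ge u'$ satisfy \eqref{eq:growth}, and suppose that $\ov{\partial_R'}\subset\partial_R$. Let $\gamma$ and $\gamma'$ be level lines of $h+u$ and $h+u'$, conditionally independent given $h$. Then almost surely $R'\subset R$.
\end{proposition}

\begin{proof}
First, take $A=\gamma'$ and a rational ball $B$ disjoint from $\ov{\partial_R'}$. Since $u+h_A\ge\eta'$, every component of $B\cap R'$ is signed. By \eqref{eq:log}, a path in such a component that converges to a boundary point in $\frac12B$ has infinite capacity. Corollary \ref{cor:Y} therefore shows that each arc of $\gamma$ meeting $R'$ lies in $R'$ and has both ends in $\ov{\partial_R'}$. Symmetrically, each arc of $\gamma'$ meeting $L$ lies in $L$ and has both ends in $\ov{\partial_L}$.

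Call the arcs of these two kinds \emph{special}. They are disjoint, and only finitely many exceed any given diameter. So their union $N$ with $\ov{\partial_L}\cup\ov{\partial_R'}$ is closed.

Next, suppose that $L\cap R'$ has a component $W$. We claim that $\partial W\subset N$. Otherwise take $x\in\partial W\setminus N$ and a ball $U\ni x$ disjoint from $N$. Then $\gamma'$ misses $L\cap U$ and $\gamma$ misses $R'\cap U$. In particular, $x$ is on the boundaries of the components of $L$ and of $R'$ that contain $W$. Apply Lemma \ref{lem:max} in these components to $|h_{\gamma\cup\gamma'}-h_\gamma|$ and to $|h_{\gamma\cup\gamma'}-h_{\gamma'}|$. It shows that $h_\gamma-h_{\gamma'}\to0$ at $x$ from within $W$, so $\liminf(\eta-\eta')\ge0$ there. But Definition \ref{def:ll} gives $\limsup\eta\le-\lambda$ and $\liminf\eta'\ge\lambda$. This proves the claim.

Thus $W$ is a component of $\D\setminus N$ whose closure misses $\partial_R\cap\partial_L'$. Fix $y\in\partial_R\cap\partial_L'$. Some special arc $\alpha\subset\partial W$ separates $W$ from $y$. Suppose that $\alpha$ belongs to $\gamma$. Its ends are in $\ov{\partial_R'}$, so $y$ and $\partial_L$ are on the same side of it. This is its left side, by Lemma \ref{lem:top} below. Then $W$ is adjacent to the right side of $\alpha$, contradicting $W\subset L$. The case $\alpha\subset\gamma'$ is symmetric.

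Hence $L\cap R'=\emptyset$. Since $\gamma\cap\D\subset\ov L$ and $R'$ is open, $R'\subset R$.
\end{proof}

\begin{lemma}\label{lem:top}
An admissible curve has the following properties, and their mirror images.
\begin{enumerate}
\item[(1)] Each arc has $L$ immediately to its left and $R$ immediately to its right.
\item[(2)] An arc with both ends in $\partial_R$ has $\partial_L$ on its left. No arc whose ends differ from $b$ separates a later arc from $b$.
\item[(3)] The points of $\gamma\cap\partial_R$ are visited in non-decreasing order from $a$ to $b$. At most two of them lie on the boundary of any one component of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The winding number defining $R$ takes only the values $0$ and $-1$, as it does for simple curves, and it jumps by one across an arc. This gives (1). By \eqref{eq:touch}, each arc is a limit of pieces of $\gamma_n$ with both ends on $\partial\D$. Closing these pieces along the circle turns (2) into statements about winding numbers, which pass to the limit. So does the order of visits in (3).

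Finally, suppose that $\gamma(t)=x\in\partial_R$, and choose $x_n=\gamma_n(t_n)\to x$ as in \eqref{eq:touch}. The visit to $x_n$ splits $R(\gamma_n)$ into the parts enclosed by $\gamma_n[0,t_n]$ and by $\gamma_n[t_n,1]$. In the limit, each component of $R$ is enclosed by $\gamma[0,t]$ or by $\gamma[t,1]$. Its boundary therefore cannot meet $\partial_R$ strictly on both sides of $x$.
\end{proof}

\section{Estimates on crossing numbers}\label{sec:cross}

In this section and the next, $\gamma_n$ is an elementary level line of $h+u_n$ from $a_n$ to $b_n$, where
\begin{equation}\label{eq:seq}
\sup_n\|u_n\|_k<\infty,\qquad a_n\to a,\qquad b_n\to b\ne a.
\end{equation}

Let $B$ be a ball with $a,b\notin\ov B$. A \emph{protection} of $B$ is an exploration $A$ as in Lemma \ref{lem:strands} that produces a Jordan component $\Omega$ of $\D\setminus A$ and a point $p\in\gamma_n\cap\partial\Omega\setminus\ov B$ such that:
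\begin{itemize}
\item the part of $\gamma_n$ from $p$ to $b_n$ stays in $\ov\Omega$ and avoids $\partial\Omega\cap B$;
\item either $\partial\Omega\cap B$ lies in the left arc of $\partial\Omega$ from $p$ to $b_n$ and has boundary values at most $-\lambda$, or it lies in the right arc and has boundary values at least $\lambda$.
\end{itemize}
The exploration may report failure, in which case nothing is counted below. We use three protections, together with their mirror images and time reversals.
\begin{enumerate}
\item[(P1)] If $\ov B\subset\D$, take $\Omega=\D$ and $p=a_n$.
\item[(P2)] Let $B$ be a small ball centred on $\partial_R$, and put $J=\ov B\cap\partial\D$. Fix $y\in\partial_R$ beyond $J$. Explore $\gamma_n$ until it first hits $\partial_R$ at or beyond $y$, at a point $p$. Let $\Omega$ be the component adjacent to $b_n$. Then $\partial\Omega\cap B$ consists of left sides of strands and of negative intervals.
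\item[(P3)] With $B$ and $J$ as in (P2), call an open interval of $\partial_R$ with marked endpoints \emph{good} if its first and last intervals of constancy are positive. Start with the smallest good interval containing $J$, and explore the strands from its marked points. Whenever one ends outside the interval, enlarge it to the smallest good interval containing that end, and continue. Fail if a strand ends outside $\partial_R$.

On success, $\gamma_n$ cannot enter the final interval. Take $p=a_n$, and let $\Omega$ be the component adjacent to $\partial_L$. The part of $\partial\Omega$ replacing the final interval is entirely positive. This protection succeeds whenever $\gamma_n\cap J=\emptyset$, because the component of $\partial_R\setminus\gamma_n$ containing $J$ is good and no strand leaves it.
\end{enumerate}

Fix a protection, and two disjoint straight or circular crosscuts $\ell,\ell'$ of $\D$, endpoints included. Put $B^*=B\setminus(\ell\cup\ell')$. Let $\tau_0$ be the time of $p$, and let $\tau_1,\tau_2,\dots$ be the successive hitting times of $\ell,\ell',\ell,\dots$, set equal to $1$ when they do not exist. Define
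\[
\Gamma_0^n=\partial\Omega,\qquad\Gamma_j^n=\gamma_n[\tau_{j-1},\tau_j]\quad(j\ge1).
\]

\begin{lemma}\label{lem:pieces}
Let $N\subset B^*$ be a closed round annulus. From any subsequence we can pass to a limit in which each $\Gamma_j^n$ has a Hausdorff limit $\Gamma_j$, the indicator that $\Gamma_j^n$ crosses $N$ has a limit $\xi_j$, and almost surely:
\begin{enumerate}
\item[(1)] the sets $\Gamma_j\cap B^*$, $j\ge0$, are pairwise disjoint;
\item[(2)] $\sum_j\xi_j<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Item (1)]
Let $\Omega_t$ be the component of $\Omega\setminus\gamma_n[\tau_0,t]$ adjacent to $b_n$. The tip and $b_n$ divide its prime ends into a left and a right boundary. Within $B$, these carry values at most $-\lambda$ and at least $\lambda$ respectively. We first observe that
\begin{equation}\label{eq:sides}
\begin{gathered}
\text{no crosscut of $\Omega_{\tau_j}$ with closure in $B^*$ joins the left}\\
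\text{and right boundaries at points of the same $\Gamma_i^n$, $i\le j$.}
\end{gathered}
\end{equation}
For $i=0$ this is part of the definition of a protection. For $i\ge1$, the piece $\Gamma_i^n$ ends at its first visit to one of $\ell,\ell'$. Prolong it along that crosscut until it reaches $\partial\Omega_{\tau_{i-1}}$. The resulting simple curve separates its own two sides in $\Omega_{\tau_{i-1}}$, and the prolongation avoids $B^*$. This proves \eqref{eq:sides}.

Include in the limit the variables $Y(A\cup\gamma_n[0,\tau_j],U)$, for all $j$ and all rational balls $U$. Suppose that $x\in B^*$ lies in two of the limiting sets, and let $i<j$ be the two smallest such indices. Choose a rational ball $U\Subset B^*$ with $x\in\frac14U$, whose closure misses $\Gamma_m$ for all $m<j$, $m\ne i$. By \eqref{eq:sides}, all components of $U\cap\Omega_{\tau_{j-1}}$ are signed for large $n$.

The piece $\Gamma_j^n$ starts outside $U$, and both $\Gamma_j^n$ and $\Gamma_i^n$ come within $o(1)$ of $x$. By \eqref{eq:log}, $Y(A\cup\gamma_n[0,\tau_{j-1}],U)\to\infty$. This is a contradiction.
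\end{proof}

\begin{proof}[Proof of Item (2)]
Divide $N$ into three concentric annuli, bounded by four circles. Fix $j\ge1$. The circles cut $\Omega_{\tau_j}$ into \emph{cells}, separated by crosscuts that we call \emph{edges}. As $\Omega_{\tau_j}$ is simply connected, the cells and edges form a tree.

Let $e_1,\dots,e_m$ be the edges separating the tip from $b_n$, in order. Call the cells adjacent to them, together with the cells of the tip and of $b_n$, the \emph{spine}. Each $e_l$ joins the left boundary to the right boundary. By \eqref{eq:sides} and Item (1), the lengths of these edges are bounded below as $n\to\infty$. They are disjoint arcs of four circles, so $m$ is bounded in $n$ for each fixed $j$.

Let $V_l$ be the cell between $e_l$ and $e_{l+1}$. Call it \emph{forced} if these edges lie on different circles, and in that case let $s_l$ be the first time after $\tau_j$ at which $\gamma_n$ hits $e_{l+1}$. We consider two families of sets:
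\begin{itemize}
\item at time $\tau_j$, the cells in $N$ that are not on the spine;
\item at each time $s_l$, the components of $V_l\cap\Omega_{s_l}$.
\end{itemize}
At the indicated time, none of these sets separates the tip from $b_n$. So none touches both the left and the right boundary, and each is a signed component for its own annulus.

Let $Z_j^n$ be the supremum, over these sets, of the capacity in Proposition \ref{prop:cap}, with $U_0$ the middle third of the relevant annulus. The sets are disjoint, and all occur in the single process $A\cup\gamma_n[0,t]$. Summing the proposition over them gives
\[
\PP(Z_j^n>q)\le\PP(K^*>K)+CK|N|/\sqrt q,
\]
uniformly in $j$ and $n$. Include these variables in the limit. By Fatou's lemma, their limits satisfy $\liminf_jZ_j<\infty$ almost surely.

Call a crossing of one of the three annuli \emph{bad} if it takes place inside one of these sets, after the indicated time. We claim that, between $\tau_j$ and the completion of the first bad crossing, the curve crosses $N$ at most $m$ times. Indeed, returning to $e_l$ after $s_l$ requires a bad crossing. So if $V_l$ and $V_{l'}$ are consecutive forced cells, the only spine cells visited during $[s_l,s_{l'}]$ are $V_l,\dots,V_{l'}$. These all adjoin the single circle containing $e_{l+1},\dots,e_{l'}$, so they miss one of the three annuli. A crossing of $N$ within $[s_l,s_{l'}]$ would therefore contain a bad crossing. The same holds before the first and after the last of the times $s_l$. Hence each crossing of $N$ has some $s_l$ in its interior, which proves the claim.

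By compactness, $\eps_j:=\sup_i\sup_{z\in\Gamma_i}\dist(z,\Gamma_0\cup\dots\cup\Gamma_j)$ tends to zero. Suppose that $\sum_i\xi_i=\infty$. By the claim, for each $j$ there is $j'$ such that $\gamma_n[\tau_j,\tau_{j'}]$ contains a bad crossing for all large $n$. That crossing lies within $\eps_j+o(1)$ of $\C\setminus\Omega_{\tau_j}$. By \eqref{eq:log}, $Z_j\ge c\log(c/\eps_j)\to\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tight}
Under \eqref{eq:seq}, the curves $\gamma_n$ are tight. Almost surely, a subsequential limit visits no point of $\D$ twice.
\end{proposition}

\begin{proof}
First, let $B$ be a small ball centred on $\partial_R$. Apply Lemma \ref{lem:pieces}(2) with $\ell,\ell'$ on the boundaries of $\frac14B$ and $\frac34B$, and with $N$ between them. It shows that, under any protection, the number of passages between $\ell$ and $\ell'$ is tight.

Take three such balls $B_1,B_2,B_3$, with disjoint closures, in this order along $\partial_R$. We claim that the maximal number of disjoint time intervals in which $\gamma_n$ visits all three balls $\frac14B_i$ is tight. If $\gamma_n$ misses $\ov{B_2}\cap\partial\D$, use (P3) for $B_2$. Otherwise let $t$ be a time at which it hits this set. The intervals after $t$ are controlled by (P2) for $B_1$. Those before $t$ are controlled by the time reversal of (P2) for $B_3$. This proves the claim, and the same holds on $\partial_L$.

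Now let $\ell,\ell'$ be parallel chords, and let $S$ be the closed middle third of the strip between them. We can choose finitely many triples of balls as above, and then $\eps>0$, so that every crossing of $S$ contained in $\{|z|>1-\eps\}$ visits the three inner balls of some triple. Cover $S\cap\{|z|\le1-\eps\}$ by the inner discs of finitely many annuli, each contained in a ball that lies compactly in $\D$ and between the chords.

Every passage between $\ell$ and $\ell'$ either visits a triple or crosses one of these annuli. The number of passages of the first kind is tight. By Lemma \ref{lem:pieces}(2) with (P1), in any limit only finitely many pieces are of the second kind. So the total number of passages cannot tend to infinity with positive probability along a subsequence. By Section \ref{sub:curves}, the curves are tight.

Finally, suppose that a limit satisfies $\gamma(s)=\gamma(t)=x\in\D$ with $s<t$. Choose a rational strip strictly separating $x$ from another point of $\gamma[s,t]$. For the chords bounding it, $x$ belongs to two different sets $\Gamma_j$. This contradicts Lemma \ref{lem:pieces}(1) for a rational ball around $x$.
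\end{proof}

\section{Existence of level lines---proof of Theorem \ref{thm:exist}}\label{sec:exist}

Theorem \ref{thm:exist} follows from Lemma \ref{lem:approx} and the next proposition.

\begin{proposition}\label{prop:limit}
Assume \eqref{eq:seq}, and suppose that $u_n\to u$ locally uniformly. Along a subsequence, $(h,\gamma_n)$ converges in law to $(h,\gamma)$, where $\gamma$ is a level line of $h+u$ from $a$ to $b$. Its reversal is a level line of $-h-u$, and $\E|R(\gamma_n)|\to\E|R(\gamma)|$.
\end{proposition}

\begin{lemma}\label{lem:adm}
Every subsequential limit $\gamma$ of the curves $\gamma_n$ is almost surely admissible.
\end{lemma}

\begin{proof}
It remains to prove \eqref{eq:touch}. Let $B$ and $B'\subset\frac12B$ be rational balls, and consider the successive entrances of $\gamma_n$ into $\frac12\ov B$, separated by exits from $B$. For $i,j\ge1$, explore $\gamma_n$ up to its $i$th entrance and its reversal up to its $j$th entrance. Then explore all strands from the interval of $\partial_R$, if there is one, lying between the two explored parts. This defines a local set $A$. Pass to a limit that includes $Y(A,B')$ for all these choices and their mirror images.

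Suppose that \eqref{eq:touch} fails at $t$, and let $x=\gamma(t)$. Along a subsequence, $\gamma_n[t-\delta,t+\delta]\subset\D$ for some $\delta>0$. Choose a rational ball $B$ with $x\in\frac14B$, such that $\gamma$ leaves $\ov B$ during both $[t-\delta,t]$ and $[t,t+\delta]$.

Call an excursion of $\gamma_n$ in $B$ \emph{free} if its closure avoids $\partial\D$. A free excursion cuts off from $B\cap\D$ an \emph{inner region} whose closure lies in $\D$, and any excursion in that region is also free. By our choice of $B$, there are free excursions whose distance to $x$ tends to zero. Only boundedly many excursions meet $\frac12B$. After a further extraction we can therefore choose free excursions $\alpha_n$ that approach $x$ and are innermost with this property. There is then a rational ball $B'\subset\frac12B$, with $x\in\frac14B'$, that meets no excursion in the inner region of $\alpha_n$.

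Extracting again, and using symmetry, we may assume that the inner region is on the left of $\alpha_n$. We may also assume that the first and last visits of $\alpha_n$ to $\frac12\ov B$ correspond to fixed indices $i,j$. Let $A$ be the associated local set. Let $V$ be the component of $B'\cap\D\setminus A$ containing a point of $\alpha_n$ closest to $x$.

The parts of $V$ on the left of $\alpha_n$ lie in the inner region and in $L(\gamma_n)$. They have no boundary in $B'$ other than $\alpha_n$. On the right, all strands in the adjacent component of $R(\gamma_n)$ have been explored. So the remaining parts of $V$ lie in the component of the complement of all strands that adjoins the right side of $\alpha_n$. That component has boundary values at least $\lambda$. Hence $V$ is signed. Since $x\in\partial\D$, \eqref{eq:log} gives $Y(A,B')\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
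The conditional expectations $h_t^n$ are bounded in $L^2$ with values in $H^{-1/2}$, so they are tight in $H^{-1}$. Pass to a limit that includes $h$, $\gamma_n$, $K^*$ and all $h^n_t$ with $t$ rational. The limit $h_t$ is harmonic off $\gamma[0,t]$, and the convergence is locally uniform there.

Let $f$ be a test function. Let $\Phi$ be a bounded continuous function of $\gamma_n|_{[0,t]}$ and of finitely many $h^n_s$ with $s\le t$ rational. Then
\[
\E\big[\Phi\,e^{i(h-h^n_t,f)}\big]=\E\Big[\Phi\exp\Big(-\tfrac12\iint f(z)\,G_{\D\setminus\gamma_n[0,t]}(z,w)\,f(w)\Big)\Big].
\]
The Green's functions converge by Beurling's estimate, so this identity passes to the limit. This proves Definition \ref{def:ll}(1) at rational times, for the filtration generated by $\gamma$ and the $h_t$. Approximating stopping times from above and using backward martingale convergence proves it for the right-continuous version of that filtration.

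The remaining conditions follow from \eqref{eq:K} and Lemma \ref{lem:PL}, whose bounds are uniform in $n$ and $t$.
\begin{itemize}
\item Near a point of $\gamma[0,t]\cap\D$, apply the lemma to $(|\eta^n_t|-\lambda)_+$.
\item A small ball around a point of $\gamma[0,t)\cap\D$ meets $\gamma_n$ only before time $t$, for large $n$. There, apply it to $|\eta_t^n-\lambda|\mathbf 1_{R(\gamma_n)}$ and to $|\eta^n_t+\lambda|\mathbf 1_{L(\gamma_n)}$.
\item The curve $\gamma_n$ follows $\partial_R$ only along negative intervals. Hence $(\eta^n+\lambda)_+\mathbf 1_{L(\gamma_n)}$ is subharmonic in a fixed ball around any point of $\partial_R$. It is therefore $O(\sqrt{1-|z|})$ near that point. The same argument applies on $\partial_L$.
\end{itemize}
This gives (3), and (2) for rational $t$. Continuity in $t$ and the uniformity of the bounds give (2) for all $t$.

The same proof applies to the reversed curves. Finally, $|\gamma|=0$ by Proposition \ref{prop:cap}, so convergence of winding numbers gives $|R(\gamma_n)|\to|R(\gamma)|$.
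\end{proof}

\section{Proof of Theorems \ref{thm:det} to \ref{thm:rev}}\label{sec:proofs}

All level lines below are coupled with the same field $h$, conditionally independently given $h$.

\begin{proof}[Proof of Theorems \ref{thm:det} and \ref{thm:mono}]
Choose $a_m,b_m\in\partial_L$ converging strictly monotonically to $a,b$. Let $\gamma^m$ be a level line of $h+u$ from $a_m$ to $b_m$, obtained from Lemma \ref{lem:approx} and Proposition \ref{prop:limit}. By Proposition \ref{prop:compare}, the numbers $r_m=\E|R(\gamma^m)|$ decrease to a limit $r$.

For each $m$, choose one of the elementary approximations of $\gamma^m$, so that the chosen Poisson integrals converge to $u$ and the expected areas converge to $r$. Proposition \ref{prop:limit} applies to this diagonal sequence. It gives a level line $\gamma^+$ from $a$ to $b$ with $\E|R(\gamma^+)|=r$.

Let $u'\le u$ satisfy \eqref{eq:growth}, and let $\gamma'$ be any level line of $h+u'$ from $a$ to $b$. By Proposition \ref{prop:compare}, $R(\gamma^m)$ contains both $R(\gamma')$ and $R(\gamma^+)$. Therefore
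\[
\E|R(\gamma')\cap L(\gamma^+)|\le r_m-r\longrightarrow0.
\]
The open set $R(\gamma')\cap L(\gamma^+)$ is thus empty, and $R(\gamma')\subset R(\gamma^+)$.

Taking for $\gamma'$ a conditionally independent copy of $\gamma^+$ shows that $\gamma^+$ is determined by $h$. Conditional independence from $\gamma^+$ is then automatic, so the inclusion holds in every coupling. This proves extremality and monotonicity for $\gamma^+$. The construction of $\gamma^-$ is symmetric.

Finally, let $r^\pm(s)=\E|R(\gamma^\pm)|$ for the endpoints $ae^{-is},be^{is}$. On any interval of $s$ where these stay distinct, Proposition \ref{prop:compare} gives $r^-(s)\le r^+(s)\le r^-(s')$ for $s<s'$. The intervals $(r^-(s),r^+(s))$ are therefore disjoint, and only countably many are non-empty. When $r^-(s)=r^+(s)$, the two curves coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
Let $\tilde\gamma$ be the rightmost level line of $-h-u$ from $b$ to $a$. Both $\gamma^+$ and $\tilde\gamma$ come from Proposition \ref{prop:limit}, so their reversals are level lines. Reversal exchanges the two sides. Extremality of $\tilde\gamma$ gives $R(\gamma^+)\subset L(\tilde\gamma)$, and extremality of $\gamma^+$ gives the opposite inclusion.
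\end{proof}

\section{Proof of Theorem \ref{thm:measure}, a counterexample, and final remarks}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:measure}, Item (1)]
Let $u^*$ be the Poisson integral of $|F|$, and put $H(z)=\mathbf E_z[\lambda+u^*(\beta_T);T<\zeta]\le\lambda+u^*(z)$. The function $(|h_\tau|-H)_+$ tends to zero at $\gamma[0,\tau]\cap\D$, so it is subharmonic in $\D$. By Lemma \ref{lem:max} it tends to zero at $\partial\D$. Hence $|h_\tau|\le H$.

Up to time $T\wedge\zeta$, the process $H(\beta)$ is a uniformly integrable martingale that tends to zero on $\{T\ge\zeta\}$. The same is therefore true of $h_\tau(\beta)$. Thus $h_\tau(z)=\mathbf E_z[\lambda\sigma-u(\beta_T);T<\zeta]$, and adding $u(z)$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}, Item (2)]
For $F\in L^1$, the integral in Item (1) equals $\mathbf E_z[F(\beta_\zeta);T\ge\zeta]$. We claim that $\gamma\cap\partial_R\setminus\Sigma$ has zero harmonic measure in every component of $\D\setminus\gamma$. For components of $R$ this follows from Lemma \ref{lem:top}(3). For components of $L$, Item (1) gives $\eta(\beta_s)\to F(\beta_\zeta)>-\lambda$ along almost every Brownian path exiting through that set. This contradicts Definition \ref{def:ll}(3). The same argument applies on $\partial_L$.

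Let $\tau$ precede the hitting time of $\Sigma$. By Lemma \ref{lem:top}(3), all but finitely many points of $\gamma[0,\tau]\cap\partial\D$ are at positive distance from $\gamma[\tau,1]$. The claim and the Markov property of $\beta$ show that $\gamma[0,\tau]\cap\partial\D$ has zero harmonic measure in $\D\setminus\gamma[0,\tau]$. So $\eta_\tau$ has the stated boundary values.

It also follows that $\gamma$ does not run along a boundary interval before hitting $\Sigma$. By Lemma \ref{lem:top}(2), its half-plane capacity is then strictly increasing, once pauses are removed. By Beurling's estimate, the images of the tips of the approximating simple curves under their Loewner maps are equicontinuous in the time parameter of $\gamma$. Passing to the limit in the Loewner equation gives a continuous driving function; compare \cite[Proposition 6.12]{MS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
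Consider the spiral band
\[
S=\{re^{i\theta}:\theta\ge10,\ |r-1+1/\theta|\le\theta^{-2}\}.
\]
Its complement in the one-point compactification of $\D$ is connected and locally connected. By Arakelian's theorem \cite[Chapter IV]{Gai}, every function holomorphic near $S$ is therefore a uniform limit on $S$ of functions holomorphic in $\D$. Approximate the branch $e^{\theta-i\log r}$ of $z^{-i}$ and take the real part. This gives a harmonic function $u$ with $e^\theta/2\le u\le2e^\theta$ on $S$.

Suppose that $\gamma$ is a level line of $h+u$, and put $\Xi=\sup_t\|h_t\|_{H^{-1}}<\infty$. Let $z=(1-1/\theta)e^{i\theta}$ and $\rho=\theta^{-2}/2$, with $\theta$ large. If $\gamma$ hits $z$, choose $t$ with $\dist(z,\gamma[0,t])=\eps\rho$. Apply Lemma \ref{lem:PL} with $k=2$ to $(|\eta_t|-\lambda)_+$ in $B(z,\rho)\subset S$, using the first bound in \eqref{eq:K}. We obtain
\[
e^\theta/2\le|\eta_t(z)|+|h_t(z)|\le\lambda+C\sqrt\eps\,(e^\theta+\Xi\theta^4)+C\Xi\eps^{-2}\theta^4.
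\]
For a small fixed $\eps$, this fails for all large $\theta$.

Every arc would meet the spiral at arbitrarily large $\theta$, so $\gamma$ has no arcs. Then $\eta=u$, and either $L=\D$ or $R=\D$. The first case contradicts Definition \ref{def:ll}(3), since $u$ is unbounded above near every boundary point. In the second case $u$ is bounded below near a point of $\partial_L$. Harnack's inequality then gives $u=O(1/(1-|z|))$ along the radius to that point, which is false on $S$.
\end{proof}

\begin{remark}\label{rem:examples}
Double points on the boundary do occur. Let $F=-\lambda+\delta_x$ with $x\in\partial_R$. By Corollary \ref{cor:Y} with $A=\emptyset$, every arc has both ends at $x$. Definition \ref{def:ll}(3) excludes a curve with no arcs.
\end{remark}

\begin{remark}
Three finer questions are not settled here. We give no explicit criterion on $F$ for $\gamma^+=\gamma^-$ at a prescribed pair of endpoints. We do not decide whether boundary double points can occur for atomless signed measures. We also do not find the exact growth rate, beyond \eqref{eq:growth}, at which existence breaks down.
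\end{remark}

\end{document}
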